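\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Oh}{\widehat{O}}
\newcommand{\post}{\mathit{post}}
\newcommand{\Supp}{\mathit{Supp}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}

\title{Deciding Probabilistic Simulations in Almost Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a probabilistic model with $n$ states and size $m$, Zhang, Hermanns,
Eisenbrand and Jansen compute strong simulation with $O(m^2n)$ and weak
simulation with $O(m^2n^3)$ arithmetic operations. We give deterministic
algorithms that compute both preorders in almost quadratic time. For
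probabilities of $\ell$ bits, and including the cost of arithmetic, the
running times are $(m^2\ell)^{1+o(1)}$ for strong simulation on Markov chains
and probabilistic automata, and at most $(m\ell)^{2+o(1)}$ for weak simulation
on Markov chains, in discrete as well as continuous time. Strong probabilistic
simulation takes time $m^{2+o(1)}$ times a polynomial in $\ell$ and the degree
of nondeterminism. The main tool is a scaling method for flow feasibility that
works under edge deletions. A reduction from $4$-clique shows that, under the
combinatorial clique hypothesis, no combinatorial algorithm achieves a smaller
exponent of $m$, or the bound $O(mn)$ known for non-probabilistic systems.
\end{abstract}

\section{Introduction}

Simulation preorders are used in verification to compare a system with its
specification, and to justify replacing a large model by a smaller one. On a
transition system with $n$ states and $m$ transitions the preorder can be
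computed in time $O(mn)$~\cite{BP95,HHK95}.

In a probabilistic model a step leads to a distribution, and distributions are
compared by weight functions~\cite{JL91}. This gives strong simulation for
discrete- and continuous-time Markov chains (DTMCs, CTMCs) and for discrete-
and continuous-time probabilistic automata (PAs, CPAs). There are two standard
relaxations. Strong probabilistic simulation lets the simulating state mix
several transitions~\cite{SL95}, and weak simulation lets both states
stutter~\cite{BKHW05}.

Zhang, Hermanns, Eisenbrand and Jansen~\cite{ZHEJ08} asked whether these
relations are as tractable as the classical one. They compute strong
simulation in $O(m^2n)$ steps and weak simulation in $O(m^2n^3)$ steps, and
they reduce strong probabilistic simulation to polynomially many linear
programs. For bounded fanout their bounds are $O(n^2)$ for strong simulation,
but $O(n^5)$ and $O(n^4)$ for weak simulation on DTMCs and CTMCs. A step here
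is an arithmetic operation, so probabilities of $\ell$ bits contribute a
further factor of about $\ell$.

In this paper we remove the factors $n$ and $n^3$. Write $\Oh(T)$ for
$T^{1+o(1)}$, and let $g\le n$ be the largest support size of a distribution.
We compute strong simulation in time $\Oh(m^2\ell)$
(Theorem~\ref{thm:strong}) and weak simulation in time
$\Oh(m^2\ell\min\{\ell,g^2\})$ (Theorems~\ref{thm:dtmc} and~\ref{thm:ctmc}).
These bounds include the cost of arithmetic, and for every $\ell$ they gain at
least a factor $n$ over the general bounds above, up to the factors hidden in
$\Oh$. For $\ell=m^{o(1)}$ both equal $m^{2+o(1)}$. In particular, weak
simulation on such chains of bounded fanout takes time $n^{2+o(1)}$, which is
almost the size of the table to be computed. For strong probabilistic
simulation we obtain $\Oh(m^2)(k\ell)^{O(1)}$, where $k$ bounds the number of
equally labelled transitions of a state (Theorem~\ref{thm:prob}).

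Like the earlier algorithms, ours shrink a candidate relation and keep a flow
network for each pair of distributions. The networks lose edges, and we only
need to know when each of them becomes infeasible. We detect this moment in
total time $\Oh(N\ell)$ for a network of size $N$
(Theorem~\ref{thm:monitor}). Ordinary capacity scaling is unsuitable here. It
passes a residual network from each scale to the next, and one deletion may
change all of these networks throughout. We pass on only a set of edges that
may be used in both directions. This set never grows, so every scale again
faces a problem with deletions only, and with small numbers.

Weak and strong probabilistic simulation lead to networks with parameters. The
feasible parameters form a shrinking convex set. We keep one parameter value
until it fails, and use the cut that refutes it to choose the next. The number
of restarts is then bounded in terms of the precision, however many edges are
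deleted.

Two reductions indicate the limits. The first shows that time
$O(m^{2-\varepsilon})$, at any polynomial fanout, would give a truly
subquartic algorithm for $4$-clique (Theorem~\ref{thm:clique}). For
combinatorial algorithms this is a conditional negative answer to the question
of~\cite{ZHEJ08}. The second shows that a polynomial saving in the factor
$\ell$ of our flow algorithm would give an unexpectedly fast data structure
for Boolean matrices (Theorem~\ref{thm:omv}).

\paragraph{Related Works}
The first polynomial algorithms are due to Baier \emph{et al.}, for strong
simulation in~\cite{BEM00} and for weak simulation in~\cite{BHK04}.
After~\cite{ZHEJ08}, Crafa and Ranzato~\cite{CR12} refined the algorithm for
strong simulation by abstract interpretation, and Zhang and Jansen~\cite{ZJ16}
reduced its memory by partition refinement. We know of no improvement of the
worst-case time bounds in terms of $m$ and $n$.

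The closest work on flows is that of van den Brand \emph{et
al.}~\cite{BCK24}, who decide feasibility under edge deletions in almost
linear time for \emph{polynomially bounded} integers. For $\ell=O(\log g)$,
Theorem~\ref{thm:strong} already follows by inserting their algorithm into the
loop of~\cite{ZHEJ08}. We use two of their data structures as black boxes. The
procedure in Subsection~\ref{sec:level} adapts their descent method, with the
edge weights of Li~\cite{Li26} and of Li and Wice~\cite{LW26}. Scaling and the
contraction of edges with large flow are classical for static
problems~\cite{Gab85,Orl93}; our contribution is to make them work under
deletions. Using cutting planes to bound the number of wrong guesses is
familiar from online learning~\cite{MT94}. The description of weak simulation
by a network with one parameter comes from~\cite{ZHEJ08}.

Groote and Martens~\cite{GM24} derived a quadratic lower bound for classical
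simulation from the strong exponential time hypothesis. In view
of~\cite{OAI26}, we do not use that hypothesis.

\paragraph{Outline of the Paper}
Section~\ref{sec:pre} fixes the models and relations, and
Section~\ref{sec:flow} develops the flow algorithms. They are applied to
strong simulations in Section~\ref{sec:strong} and to weak simulations in
Section~\ref{sec:weak}. Section~\ref{sec:lower} contains the reductions, and
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:pre}

The definitions are those of~\cite{ZHEJ08}, in a notation that covers all
models at once. A function applied to a set denotes the sum of its values on
that set.

\subsection{Markov Models}

A distribution on a finite set $S$ is a function $\mu:S\to[0,1]$ with
$\mu(S)\le1$. It is extended to $S_\bot=S\cup\{\bot\}$ by $\mu(\bot)=1-\mu(S)$.
Its supports in $S$ and $S_\bot$ are $\Supp(\mu)$ and $\Supp_\bot(\mu)$, and
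$|\mu|=|\Supp(\mu)|$.

A \emph{model} has a finite set $S$ of states, a state labelling $L$, and
finitely many transitions $s\xrightarrow{a,r}\mu$, with an action $a$, an exit
rate $r\ge0$ and a distribution $\mu$. In a CPA, $\mu$ is the rate function of
the transition divided by its sum $r$, and $\mu$ vanishes on $S$ if $r=0$. In
a PA, $\mu$ is arbitrary and we put $r=0$. Fully probabilistic systems (FPSs)
and CTMCs are the PAs and CPAs with a single action and exactly one transition
per state. For them we write $\mu_s$, $r_s$ and $\post(s)=\Supp(\mu_s)$. A
DTMC is an FPS with $\mu_s(S)\in\{0,1\}$ for all $s$. A state $s$ with
$\post(s)=\emptyset$ is absorbing.

Let $n=|S|$, let $m=n+\sum(|\mu|+1)$ with the sum taken over all transitions,
and let $g\ge1$ bound all $|\mu|$. The model has \emph{precision} $\ell$ if
each distribution is given by integers over a common denominator below
$2^\ell$, and each exit rate is a quotient of integers below $2^\ell$.
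Different distributions may have different denominators. Running times refer
to a RAM with words of logarithmic length, so arithmetic on $\ell$-bit
integers is charged $\Oh(\ell)$.

\subsection{Strong and Weak Simulation Relations}

For $R\subseteq S\times S$ let $R_\bot=R\cup(\{\bot\}\times S_\bot)$. We write
$\mu\sqsubseteq_R\nu$ if there is a \emph{weight function}, that is, a
nonnegative function on $S_\bot\times S_\bot$ that vanishes outside $R_\bot$
and has marginals $\mu$ and $\nu$.

\begin{defi}
We write $s_1\precsim_R s_2$ if $L(s_1)=L(s_2)$ and for every
$s_1\xrightarrow{a,r}\mu$ there is a transition $s_2\xrightarrow{a,r'}\nu$
with $r\le r'$ and $\mu\sqsubseteq_R\nu$. We write $s_1\precsim^p_R s_2$ if
the same holds when $\nu$ may be a convex combination of the distributions of
$a$-transitions of $s_2$ with a common exit rate $r'\ge r$.
\end{defi}

\begin{defi}
In a DTMC or CTMC, we write $s_1\precapprox_R s_2$ if $L(s_1)=L(s_2)$ and
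there are $\delta_1,\delta_2:S\to[0,1]$ and $\Delta:S\times S\to[0,1]$ with
the following properties. Here $U_i=\{u\in\post(s_i)\mid\delta_i(u)>0\}$,
$V_i=\{u\in\post(s_i)\mid\delta_i(u)<1\}$ and
$K_i=\sum_u\delta_i(u)\mu_{s_i}(u)$.
\begin{itemize}
\item[(W1)] $u\,R\,s_2$ for all $u\in V_1$, and $s_1\,R\,v$ for all
$v\in V_2$.
\item[(W2)] $\Delta$ vanishes outside $R\cap(U_1\times U_2)$. If $K_1,K_2>0$,
then $K_1\Delta(x,S)=\delta_1(x)\mu_{s_1}(x)$ and
$K_2\Delta(S,x)=\delta_2(x)\mu_{s_2}(x)$ for all $x\in S$.
\item[(W3)] In a DTMC: for each $u\in U_1$ there is a path
$s_2,x_1,\dots,x_j,v$ of positive probability with $j\ge0$, $s_1\,R\,x_i$ for
all $i$, and $u\,R\,v$. In a CTMC: $K_1r_{s_1}\le K_2r_{s_2}$.
\end{itemize}
\end{defi}

These three conditions are called simulation \emph{up to $R$}, and they are
monotone in $R$. The strong, strong probabilistic and weak simulation
preorders $\precsim$, $\precsim^p$ and $\precapprox$ are the largest relations
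$R$ all of whose pairs satisfy the respective condition up to $R$.

\section{Flow Problems under Edge Deletions}\label{sec:flow}

A \emph{network} $(G,b)$ is a directed graph $G=(V,E)$ with a \emph{balance}
$b:V\to\mathbb R$ such that $b(V)=0$. Edges have unbounded capacity and may be
parallel. We write $\Out(X)$ and $\In(X)$ for the sets of edges leaving and
entering $X\subseteq V$, and $\partial X$ for their union. A \emph{flow} is a
function $f\ge0$ on $E$ with $f(\Out(v))-f(\In(v))=b(v)$ for all $v$. The
network is \emph{feasible} if it has a flow.

A set $X$ is \emph{closed} if $\Out(X)=\emptyset$. In that case every flow
satisfies $f(\In(X))=-b(X)$. A closed set with $b(X)>0$ is \emph{violated}. By
Gale's theorem~\cite{Gal57}, a network is feasible iff it has no violated set.
Closed sets stay closed when edges are deleted.

A \emph{monitor} receives a network and then edge deletions, one at a time.
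Initially and after each deletion it either confirms feasibility, or returns a
violated set and stops. We construct a monitor in
Subsections~\ref{sec:level} and~\ref{sec:scaling}, and add parameters in
Subsection~\ref{sec:param}. We rely on two known results. The first is
Definition~5.2 with Theorem~5.4 of~\cite{BCK24}, in the form stated
in~\cite{LW26}.

\begin{thm}[\cite{BCK24}]\label{thm:ds}
Consider an undirected graph with at most $N$ vertices and at most $N$ edges,
with weights $w_e\in[N^{-O(1)},N^{O(1)}]$, a polynomially bounded vertex
function $h$ of sum zero, and a vertex function $y$. Let $\varepsilon>0$. For
some $\kappa=N^{o(1)}$, $\kappa\ge1$, a deterministic data structure supports
the following in amortised time $N^{o(1)}$ per operation.
\begin{enumerate}
\item Edges can be inserted and deleted, an amount of $h$ can be moved between
two vertices, and values of $y$ can be read.
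\item It maintains numbers $p\le0<q$ and an implicit vertex set $Z$ such that
$h(Z)=p$, $w(\partial Z)\le q$, and $\kappa p/q\le h(X)/w(\partial X)$
whenever $w(\partial X)>0$.
\item $\textsc{Toggle}(\eta)$, for $0<\eta\le1/q$, adds $\eta$ to $y$ on $Z$.
It reports a set of edges that includes every $e=\{u,v\}$ for which
$w_e(y(v)-y(u))$ has changed by at least $\varepsilon$ since $e$ was inserted
or last reported. In total, $t$ toggles report $N^{o(1)}t/\varepsilon$ edges.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section 1.2]{BCK24}}]\label{thm:ssr}
In a directed graph of size $N$, the set of vertices reachable from a fixed
vertex can be maintained explicitly under edge deletions in deterministic
total time $\Oh(N)$.
\end{thm}

\subsection{A Single Level}\label{sec:level}

Let $N\ge2^{10}$ be a power of two that exceeds a suitable absolute constant.
A \emph{level} is a network $(H,c)$ with at most $N$ vertices, at most $N$
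edges and integer balances. It has a root $\rho$ with a permanent edge to
every other vertex, so the only closed set containing $\rho$ is the whole
vertex set.

A level is updated in \emph{batches} of edge deletions and transfers. A
\emph{transfer} moves an integer amount of balance, at most $N^4$ in absolute
value, between two vertices that were strongly connected before the batch. We
require that there are at most $N$ transfers altogether, and that
$\sum_v|c(v)|\le N^5$ initially and after each batch.

Put $W=N^6$ and $\varepsilon=1/(16\kappa)$. For an edge $e=(u,v)$ let
$d_e=y(v)-y(u)$. With $d^+=\max\{d,0\}$ and $d^-=\max\{-d,0\}$, define
\[
 \omega(d)=\frac1{d^++1/W}.
\]
We apply Theorem~\ref{thm:ds} to the undirected version of $H$. We start with
$y=0$ and $w_e=W$ for all $e$, and we always keep
\[
 h(v)=w(\Out(v))-w(\In(v))-c(v).
\]
Algorithm~\ref{alg:stab} is run initially and after each batch. The level is
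\emph{stable} when the loop ends without failure.

\begin{algorithm}[ht]
\caption{Stabilising a level.}\label{alg:stab}
\textsc{Stabilise}
\begin{algorithmic}[1]
\WHILE{$p/q<-1/(2\kappa)$}
 \STATE $\textsc{Toggle}(\eta)$, where $\eta$ is the power of two in
        $(\varepsilon/(2q),\varepsilon/q]$
 \IF{a reported edge has $d_e>N^2$, or the level has used more than
     $2^{12}\kappa^2N\log_2N$ toggles in total}
  \STATE \textbf{fail}
 \ENDIF
 \STATE reinsert each reported edge $e$ with weight $\omega(d_e)$, rounded to
        a multiple of $N^{-4}$, and update $h$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

We first record how accurate the weights are. When $e$ is inserted we have
$d_e\le N^2$, so rounding leaves $|w_e/\omega(d_e)-1|\le\varepsilon$ and
$1/(2N^2)\le w_e\le W$. Until $e$ is reported, $w_ed_e$ changes by less than
$\varepsilon$. A single toggle changes it by at most $\varepsilon$, since
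$w_e\le q$ on $\partial Z$. As $1/\omega$ is $1$-Lipschitz,
\begin{equation}\label{eq:acc}
 |w_e/\omega(d_e)-1|\le3\varepsilon,
 \qquad\text{and hence}\qquad |\omega(d_e)-w_e|\le4\varepsilon w_e .
\end{equation}
This holds at all times, including along the segment that $y$ traverses in a
toggle. The same estimates give $d_e\le2N^2$ at a stable level.

We use the sets $X_\theta=\{v\mid y(v)>\theta\}$ for
$\min y\le\theta<\max y$, and all integrals range over this interval. An edge
$e$ enters $X_\theta$ for a set of $\theta$ of measure $d_e^+$, and leaves it
for a set of measure $d_e^-$.

\begin{lem}\label{lem:stable}
A stable level has the following properties.
\begin{enumerate}
\item[(a)] Every closed set $X$ satisfies $w(\In(X))\le-2c(X)$.
\item[(b)] Every edge $e$ with $w_e\le4N$ enters a closed set $X$ with
$-c(X)\le24N^2$.
\item[(c)] $\sum_e d_e^-\le24N/W$.
\end{enumerate}
\end{lem}
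\begin{proof}
Stability gives $h(X)\ge-w(\partial X)/2$ for all $X$. Applying this also to
the complement of $X$, we get
\begin{equation}\label{eq:bal}
 \bigl|w(\Out(X))-w(\In(X))-c(X)\bigr|
 \le\tfrac12\bigl(w(\Out(X))+w(\In(X))\bigr).
\end{equation}
For closed $X$ this implies (a).

Let $F(X)=\frac W4|\Out(X)|-c(X)$. Then $F(X)\ge\frac W8|\Out(X)|$ for all
$X$. For closed sets this follows from (a), and for the others from
$|c(X)|\le N^5\le W/8$. An edge leaving $X_\theta$ has $d_e<0$, so its weight
is at least $W/2$ by~\eqref{eq:acc}. Thus \eqref{eq:bal} gives
$F(X_\theta)\le\frac32w(\In(X_\theta))$. Since $w_ed_e^+\le2$
by~\eqref{eq:acc},
\[
 \frac W8\sum_e d_e^-\le\int F(X_\theta)\,d\theta
 \le\frac32\sum_e w_ed_e^+\le3N .
\]
This proves (c). If $w_e\le4N$, then $d_e\ge1/(8N)$ by~\eqref{eq:acc}. As
$F\ge0$, the edge $e$ enters some $X_\theta$ with $F(X_\theta)\le24N^2<W/8$.
This set is closed, which proves (b).
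\end{proof}

\begin{lem}\label{lem:fail}
If a level fails, then some $X_\theta$ is a nonempty closed set with
$\rho\notin X_\theta$ and $c(X_\theta)\ge0$. The total time spent on a level,
including the search for this set, is $\Oh(N)$.
\end{lem}
\begin{proof}
Let $\varphi(d)=Wd^--\ln(1+Wd^+)$, so that $\varphi'=-\omega$, and consider
\[
 \Phi=-\sum_v c(v)y(v)+\sum_e\varphi(d_e).
\]
Initially $\Phi=0$. While $y$ is raised on $Z$, the derivative of $\Phi$ is
\[
 -c(Z)+\sum_{e\in\Out(Z)}\omega(d_e)-\sum_{e\in\In(Z)}\omega(d_e)
 \;\le\; p+4\varepsilon q\;\le\;-\frac q{4\kappa},
\]
by~\eqref{eq:acc} and the loop condition. So each toggle lowers $\Phi$ by at
least $1/(128\kappa^2)$.

Batches arrive only at a stable level. A deletion therefore raises $\Phi$ by
at most $\ln(1+2WN^2)\le9\ln N$. Strongly connected vertices differ in $y$ by
at most $\sum_ed_e^-$, so by Lemma~\ref{lem:stable}(c) a transfer raises
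$\Phi$ by at most $24N^5/W\le1$. After $t$ toggles we thus have
\begin{equation}\label{eq:up}
 \Phi\le10N\ln N-t/(128\kappa^2).
\end{equation}

Let $D=\max y-\min y$. Since $c$ sums to zero,
\[
 \Phi=\int\bigl(W|\Out(X_\theta)|-c(X_\theta)\bigr)\,d\theta
      -\sum_e\ln(1+Wd_e^+).
\]
Suppose that no $X_\theta$ is closed with $c(X_\theta)\ge0$. Then the
integrand is at least $1$, because $c$ is integral and $W>N^5$. Using
$\ln(1+WD)\le\ln(WN)+\ln(1+D/N)\le7\ln N+1+D/(2N)$, we obtain
\[
 \Phi\ge D-N\ln(1+WD)\ge D/2-8N\ln N .
\]
With~\eqref{eq:up} this gives $D\le36N\ln N<N^2$ and
$t\le2304\,\kappa^2N\ln N$, so neither test for failure applies. At a failure,
therefore, some $X_\theta$ is closed with $c(X_\theta)\ge0$. It is neither
empty nor the whole vertex set, so it avoids $\rho$. It is found by sorting
the vertices by $y$ and sweeping.

There are $\Oh(N)$ toggles, hence $\Oh(N)$ reported edges and operations. At a
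toggle we have $1/(2N^2)\le q\le2\kappa|p|\le N^{O(1)}$, so all step lengths,
weights and values of $y$ and $h$ have $O(\log N)$ bits.
\end{proof}

\subsection{Balances of Arbitrary Size}\label{sec:scaling}

Let $(G,b)$ be a network with integer balances $|b(v)|<2^\ell$. Choose $N$ as
above with $N>|V|+2|E|$ and $N=O(|V|+|E|)$. Let $G^+$ be $G$ with a new root
$\rho$ and edges $(\rho,v)$ for all $v\in V$. The symbol $E$ always denotes
the current edges of $G$. For $0\le j\le J=\ell+\log_2(2N)$ put
\[
 \sigma_j=2^{\ell-j},\qquad
 b_j(v)=\lfloor b(v)/\sigma_j\rfloor-1\quad(v\in V),\qquad
 b_j(\rho)=-b_j(V).
\]
Every nonempty $X\subseteq V$ satisfies
\begin{equation}\label{eq:round}
 b(X)/\sigma_j-2N<b_j(X)<b(X)/\sigma_j .
\end{equation}
In particular $0<b_j(\rho)<2N$.

We keep a level $(H_j,c_j)$ for each $j$. It is determined by a set
$A_j\subseteq E$ as follows.
\begin{itemize}
\item $A_0=\emptyset$. The set $A_{j+1}$ consists of the edges in $E$ whose
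weight on level $j$ exceeded $4N$ \emph{every} time that level became stable.
So these sets only shrink.
\item $H_j$ is $G^+$ together with a reversed copy of each edge in $A_j$.
\item The connected components of $(V,A_j)$, ignoring directions, are the
\emph{$j$-blocks}. The balance $c_j$ is $b_j(C)$ at one representative of each
$j$-block $C$, it is $b_j(\rho)$ at $\rho$, and it is zero elsewhere.
\end{itemize}
A set $X\subseteq V$ that is closed in $H_j$ is closed in $G^+$ and is a union
of $j$-blocks. It therefore satisfies $c_j(X)=b_j(X)$.

When a block splits, we choose a representative for the part $C$ that has
none, and transfer $b_j(C)$ to it from the old representative. These two
vertices were strongly connected in $H_j$ before the batch, and each level
sees fewer than $N$ splits. The monitor runs Algorithm~\ref{alg:round}
initially and after every deletion.

\begin{algorithm}[ht]
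\caption{One round of the monitor.}\label{alg:round}
\textsc{Round}
\begin{algorithmic}[1]
\FOR{$j=0,\dots,J$}
 \STATE in the first round, create level $j$; in later rounds, give it the
        changes of $H_j$ and $c_j$ as one batch
 \STATE run \textsc{Stabilise} on level $j$
 \IF{it fails}
  \STATE \textbf{return} the set of Lemma~\ref{lem:fail}
 \ENDIF
 \STATE update $A_{j+1}$
\ENDFOR
\STATE \textbf{return} ``feasible''
\end{algorithmic}
\end{algorithm}

The next two lemmas show that the reversed edges hide no violated set, and
that the balances stay small.

\begin{lem}\label{lem:sound}
If levels $0,\dots,j$ have become stable in the current round, then
$(G^+,b_j)$ is feasible.
\end{lem}
\begin{proof}
Suppose that $X$ is closed in $G^+$ and $b_j(X)>0$. Then
$\emptyset\ne X\subseteq V$. By~\eqref{eq:round} we have $b(X)>0$, and hence
$b_i(X)>-2N$ for all $i$. The set $X$ is closed in $H_0=G^+$. Suppose that it
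is closed in $H_i$ for some $i<j$. By Lemma~\ref{lem:stable}(a), each edge
entering $X$ has weight at most $-2b_i(X)<4N$ on level $i$. No such edge lies
in $A_{i+1}$, so $X$ is closed in $H_{i+1}$. By induction $X$ is closed in
$H_j$. Now Lemma~\ref{lem:stable}(a) gives $b_j(X)=c_j(X)\le0$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:small}
If levels $0,\dots,j$ have become stable in the current round and $j<J$, then
$|b_{j+1}(C)|\le N^4$ for every union $C$ of $(j+1)$-blocks.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:sound} there is a flow $f$ in $(G^+,b_j)$. Let
$e\in E\setminus A_{j+1}$. At some stable moment of level $j$, now or earlier,
$e$ had weight at most $4N$. By Lemma~\ref{lem:stable}(b) it entered a set $X$
that was then closed in $H_j$, with $-b_j(X)=-c_j(X)\le24N^2$. This set is
still closed in $G^+$, so $f(e)\le-b_j(X)\le24N^2$.

Every edge of $G^+$ in $\partial C$ either lies in $E\setminus A_{j+1}$ or
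leaves $\rho$. The edges leaving $\rho$ carry $b_j(\rho)<2N$ in total. Hence
$|b_j(C)|\le24N^3+2N$. Finally $b_{j+1}(v)-2b_j(v)\in\{1,2\}$ for $v\in V$, so
$|b_{j+1}(C)|\le48N^3+6N\le N^4$.
\end{proof}

\begin{thm}\label{thm:monitor}
Networks of size $O(N)$ with $\ell$-bit integer balances have a deterministic
monitor with total running time $\Oh(N\ell)$.
\end{thm}
\begin{proof}
We first check, by induction along the execution, that each level meets the
requirements of Subsection~\ref{sec:level}. Level $0$ has no transfers, and
$b_0(v)\in\{-2,-1\}$ on $V$. Level $j+1$ is created or updated only after
levels $0,\dots,j$ have become stable. Every part that arises from a split in
its batch is a union of the new $(j+1)$-blocks. So Lemma~\ref{lem:small}
bounds every transfer and every block balance by $N^4$, and
$\sum_v|c_{j+1}(v)|\le N^5$.

Now we show correctness. If level $j$ fails, the returned set $X$ is nonempty
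and closed in $G$, and $b_j(X)=c_j(X)\ge0$. By~\eqref{eq:round} it is
violated. If all levels become stable, then $(G^+,b_J)$ is feasible by
Lemma~\ref{lem:sound}. A violated set $X$ of $(G,b)$ would have $b(X)\ge1$,
and hence $b_J(X)>0$ by~\eqref{eq:round}, since $\sigma_J=1/(2N)$. Thus
$(G,b)$ is feasible.

It remains to bound the time per level by $\Oh(N)$. There are at most $N$
rounds, and Lemma~\ref{lem:fail} covers \textsc{Stabilise}. To update
$A_{j+1}$ we inspect only edges that were deleted or changed weight. The
blocks are kept in a dynamic connectivity structure~\cite{HLT01}, whose
spanning trees give component sums in amortised polylogarithmic time. By
Lemma~\ref{lem:small} it suffices to compute these sums modulo $4N^4$. The
residue of $b_j(v)$ is obtained from $O(\log N)$ consecutive bits of $b(v)$ in
two's complement, so no level handles long numbers.
\end{proof}

\subsection{Parametric Networks}\label{sec:param}

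Let $b^0,\dots,b^k$ be $\ell$-bit integer balances on a graph $G=(V,E)$ of
size $N$. For $\lambda\in\mathbb R^k$ put
$b_\lambda=b^0+\sum_{i\ge1}\lambda_ib^i$. Given $\Lambda\subseteq\mathbb R^k$,
the set of parameters for which $(G,b_\lambda)$ is feasible is
\[
 \Gamma=\{\lambda\in\Lambda\mid b_\lambda(X)\le0\text{ for all closed }X\}.
\]
It shrinks under edge deletions. A \emph{parametric monitor} reports the first
moment at which $\Gamma$ is empty.

\begin{lem}\label{lem:one}
Let $k=1$, and let $\Lambda$ be a closed interval with rational endpoints of
$O(\ell)$ bits. There is a parametric monitor with total running time
$\Oh(N\ell\min\{\ell,|V|^2\})$.
\end{lem}
\begin{proof}
We keep a closed interval $I\supseteq\Gamma$, initially $\Lambda$. We run a
monitor for the midpoint of $I$, after clearing denominators. As long as it
confirms feasibility, $\Gamma\ne\emptyset$. When it returns a set $X$, we
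intersect $I$ with $\{\lambda\mid b_\lambda(X)\le0\}$. If $I$ becomes empty,
so is $\Gamma$. Otherwise we start a new monitor on the current graph.

Each endpoint of $I$ is an endpoint of $\Lambda$ or has the form
$-b^0(X)/b^1(X)$. It has $O(\ell+\log N)$ bits, so each monitor costs
$\Oh(N\ell)$. Every restart excludes the old midpoint and so at least halves
the length of $I$. Positive lengths lie between $2^{-O(\ell+\log N)}$ and
$2^{O(\ell)}$, and at most one monitor is run on an interval of length zero.
Hence there are $O(\ell+\log N)$ restarts.

For the second bound we use a lemma of Goemans (see~\cite{Rad92}): if each
term of a sequence of positive numbers is a $\{-1,0,1\}$-combination of the
same $t$ reals, and is at most half the preceding term, then the sequence has
length $O(t\log t)$. Fix $\lambda^*$ in the last nonempty interval. An
endpoint $-b^0(X)/b^1(X)$ has distance $|b_{\lambda^*}(X)|/|b^1(X)|$ from
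$\lambda^*$. By the lemma, $\lfloor\log_2(\cdot)\rfloor$ takes
$O(|V|\log|V|)$ values on the nonzero numerators, and likewise on the
denominators. So it takes $O(|V|^2\log^2|V|)$ values on the nonzero distances.
The length of $I$ is within a factor two of the distance from $\lambda^*$ to
the farther endpoint. As the lengths halve, there are $O(|V|^2\log^2|V|)$
restarts.
\end{proof}

\begin{lem}\label{lem:many}
Let $b^0=0$ and $\Lambda=\{\lambda\ge0\mid\sum_i\lambda_i=1\}$. There is a
parametric monitor with total running time $\Oh(N)(k\ell)^{O(1)}$.
\end{lem}
\begin{proof}
Let a polyhedron in $\mathbb R^k$ be definable by inequalities of at most $B$
bits each. By~\cite[Theorem 6.4.1]{GLS88}, a deterministic algorithm decides
whether it is empty in time $(kB)^{O(1)}$, given an oracle that confirms a
query point or returns such an inequality that the point violates. At all
times $\Gamma$ is a polyhedron of this kind, with $B=O(k(\ell+\log N))$.

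We run this algorithm once. A query outside $\Lambda$ is answered by a
constraint of $\Lambda$. For a query $\lambda\in\Lambda$ we start a monitor
for $b_\lambda$ on the current graph and suspend the algorithm. While the
monitor confirms feasibility, $\Gamma\ne\emptyset$. When it returns $X$, we
answer with the inequality $\sum_i\lambda_ib^i(X)\le0$ and resume.

All answers are correct for the empty polyhedron. So the algorithm makes at
most $(kB)^{O(1)}$ queries, each of that many bits, and if it halts it
declares emptiness. All answers given so far are also correct for the current
$\Gamma$, which is therefore empty at that moment.
Theorem~\ref{thm:monitor} gives the time bound.
\end{proof}

\section{Algorithms for Deciding Strong Simulations}\label{sec:strong}

We describe the refinement loop in Subsection~\ref{sec:loop}, and then
instantiate it for the two strong relations.

\subsection{The Basic Algorithm}\label{sec:loop}

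Algorithm~\ref{alg:refine} is the loop of~\cite{BEM00,ZHEJ08}, with one pair
removed at a time. It keeps auxiliary graphs in which each edge is either
permanent or \emph{tagged} by a pair of states. A tagged edge is present as
long as its pair is in $R$. Every pair has a list of the edges that it tags,
so the bookkeeping takes time linear in $n^2$ plus the total size of the
graphs. A pair in $R$ is \emph{bad} if it violates the simulation condition up
to $R$.

\begin{algorithm}[ht]
\caption{Computing a simulation preorder.}\label{alg:refine}
\textsc{Refine}
\begin{algorithmic}[1]
\STATE $R\gets\{(s_1,s_2)\mid L(s_1)=L(s_2)\}$; build the graphs and queue the
       bad pairs
\WHILE{the queue is not empty}
 \STATE take a pair from the queue, remove it from $R$, and delete the edges
        that it tags
 \STATE queue the pairs that have become bad
\ENDWHILE
\STATE \textbf{return} $R$
\end{algorithmic}
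\end{algorithm}

\begin{lem}\label{lem:refine}
For each of the three simulation conditions, \textsc{Refine} returns the
corresponding preorder.
\end{lem}
\begin{proof}
By monotonicity, no pair of the preorder is bad while $R$ contains the
preorder. So $R$ always contains it. At the end no pair is bad, so $R$ is also
contained in the preorder.
\end{proof}

\subsection{Strong Simulation}

For distributions $\mu,\nu$ let $\mathcal N(\mu,\nu)$ be the following
network. It has a vertex $u$ of balance $\mu(u)$ for each
$u\in\Supp_\bot(\mu)$, and a vertex $\bar v$ of balance $-\nu(v)$ for each
$v\in\Supp_\bot(\nu)$. There is an edge $(u,\bar v)$ whenever $u\,R_\bot\,v$.
It is tagged by $(u,v)$ unless $u=\bot$. The flows of this network are exactly
the weight functions, so it is feasible iff $\mu\sqsubseteq_R\nu$.

\begin{thm}\label{thm:strong}
The strong simulation preorder of an FPS, DTMC, CTMC, PA or CPA can be
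computed deterministically in time $\Oh(m^2\ell)$.
\end{thm}
\begin{proof}
For any two transitions $s_1\xrightarrow{a,r}\mu$ and
$s_2\xrightarrow{a,r'}\nu$ with $r\le r'$, we run a monitor on
$\mathcal N(\mu,\nu)$. For each transition of $s_1$ and each state $s_2$, we
count how many of the corresponding monitors still confirm feasibility. A pair
$(s_1,s_2)\in R$ is bad iff one of its counters is zero, so
Lemma~\ref{lem:refine} gives correctness.

There are $O(mn)$ counters. Multiplying by the two denominators turns the
balances into integers of $O(\ell)$ bits. The network $\mathcal N(\mu,\nu)$
has size $O((|\mu|+1)(|\nu|+1))$, and these sizes sum to $O(m^2)$.
Theorem~\ref{thm:monitor} gives the bound.
\end{proof}

\subsection{Strong Probabilistic Simulation}

\begin{thm}\label{thm:prob}
If each state of a PA or CPA has at most $k$ transitions with the same action,
then $\precsim^p$ can be computed deterministically in time
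$\Oh(m^2)(k\ell)^{O(1)}$.
\end{thm}
\begin{proof}
Group the transitions of each state by action and exit rate. Consider a
transition $s_1\xrightarrow{a,r}\mu$ and a group of $s_2$ with action $a$,
exit rate at least $r$, and distributions $\nu_1,\dots,\nu_j$. We use the
graph above with a vertex $\bar v$ for each $v\in\bigcup_i\Supp_\bot(\nu_i)$.
Let $b^i(u)=\mu(u)$ and $b^i(\bar v)=-\nu_i(v)$. For $\lambda$ in the simplex,
the balance $\sum_i\lambda_ib^i$ is feasible iff
$\mu\sqsubseteq_R\sum_i\lambda_i\nu_i$.

A common denominator has $O(k\ell)$ bits. The graph has size
$O((|\mu|+1)\sum_i(|\nu_i|+1))$, and these sizes sum to $O(m^2)$. We run the
monitors of Lemma~\ref{lem:many} and use counters as in
Theorem~\ref{thm:strong}.
\end{proof}

\section{Algorithms for Deciding Weak Simulations}\label{sec:weak}

We first express (W1) and (W2) by a parametric network that only loses edges
as $R$ shrinks. Then we treat (W3), separately for DTMCs and CTMCs.

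\subsection{The Parametric Network}

Fix $(s_1,s_2)\in R$ with equal labels, and write $\mu=\mu_{s_1}$ and
$\nu=\mu_{s_2}$. Let
\[
 M_1=\{u\in\post(s_1)\mid(u,s_2)\notin R\},\qquad
 M_2=\{v\in\post(s_2)\mid(s_1,v)\notin R\}.
\]
These sets grow as $R$ shrinks. Condition (W1) says that $\delta_i=1$ on
$M_i$, so $M_i\ne\emptyset$ forces $K_i>0$. If $M_1=\emptyset$, then
$s_1\precapprox_Rs_2$ holds with $\delta_1=0$, $\delta_2=1$ and $\Delta=0$.

For $\gamma\ge0$, the network $\mathcal N_\gamma(s_1,s_2)$ has
\begin{itemize}
\item a vertex $u$ of balance $\mu(u)$ for each $u\in\post(s_1)$, a vertex
$\bar v$ of balance $-\gamma\nu(v)$ for each $v\in\post(s_2)$, and a vertex
$z$ of balance $\gamma\nu(S)-\mu(S)$;
\item edges $(u,\bar v)$ tagged by $(u,v)$, edges $(u,z)$ tagged by $(u,s_2)$,
and edges $(z,\bar v)$ tagged by $(s_1,v)$.
\end{itemize}
The next lemma is a variant of the criterion in~\cite[Section 5.1]{ZHEJ08}.
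The vertex $z$ replaces the saturation requirements used there.

\begin{lem}\label{lem:gamma}
Let $M_1\ne\emptyset$. Then $\mathcal N_\gamma(s_1,s_2)$ is feasible iff (W1)
and (W2) have a solution with $K_1,K_2>0$ and $K_1/K_2=\gamma$.
\end{lem}
\begin{proof}
Given a solution, put
\[
 f(u,\bar v)=K_1\Delta(u,v),\quad f(u,z)=(1-\delta_1(u))\mu(u),\quad
 f(z,\bar v)=\gamma(1-\delta_2(v))\nu(v).
\]
By (W1) and (W2), $f$ is positive only on present edges, and it meets the
balances of all $u$ and $\bar v$. It then meets the balance of $z$ too,
because the balances sum to zero.

Conversely, let $f$ be a flow and $K=\sum_{u,v}f(u,\bar v)$. A vertex of $M_1$
has no edge to $z$, so $K>0$, and hence $\gamma>0$. On the successors put
\[
 \delta_1(u)=\frac{\sum_vf(u,\bar v)}{\mu(u)},\quad
 \delta_2(v)=\frac{\sum_uf(u,\bar v)}{\gamma\nu(v)},\quad
 \Delta(u,v)=\frac{f(u,\bar v)}K,
\]
and let these functions be zero elsewhere. Then $K_1=K$, $K_2=K/\gamma$, and
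(W2) holds. If $u\in V_1$, then $f(u,z)>0$, so $u\,R\,s_2$. If $v\in V_2$,
then $f(z,\bar v)>0$, so $s_1\,R\,v$. This is (W1).
\end{proof}

\subsection{An Algorithm for DTMCs}

For a state $s_1$ and $u\in\post(s_1)$, let $B(s_1,u)$ be the following graph.
Its vertices are $x$ and $\bar x$ for all $x\in S$, and a target $\tau$. For
each $x'\in\post(x)$ it has an edge $(x,x')$ tagged by $(s_1,x')$ and a
permanent edge $(x,\bar x')$. For each $v\in S$ it has an edge $(\bar v,\tau)$
tagged by $(u,v)$. The path that (W3) requires for $u$ exists iff $s_2$
reaches $\tau$ in $B(s_1,u)$. Thus one graph serves all states $s_2$.

\begin{lem}\label{lem:dtmc}
In a DTMC, let $M_1\ne\emptyset$.
\begin{enumerate}
\item If $M_2=\emptyset$, then $s_1\precapprox_Rs_2$ iff $s_2$ reaches $\tau$
in $B(s_1,u)$ for all $u\in M_1$.
\item If $M_2\ne\emptyset$, then $s_1\precapprox_Rs_2$ iff
$\mathcal N_\gamma(s_1,s_2)$ is feasible for some $\gamma\in[0,2^\ell]$.
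\end{enumerate}
\end{lem}
\begin{proof}
In the first case the condition is necessary because $M_1\subseteq U_1$. For
sufficiency, let $\delta_1$ be the indicator function of $M_1$, and let
$\delta_2=0$ and $\Delta=0$.

In the second case every solution has $0<K_1\le1$ and
$K_2\ge\nu(M_2)\ge2^{-\ell}$. So Lemma~\ref{lem:gamma} gives necessity.
Conversely, that lemma gives (W1) and (W2) with $K_1,K_2>0$. Each $u\in U_1$
then has some $v\in\post(s_2)$ with $\Delta(u,v)>0$, and hence $u\,R\,v$. The
path $s_2,v$ satisfies (W3).
\end{proof}

\begin{thm}\label{thm:dtmc}
The weak simulation preorder of a DTMC can be computed deterministically in
time $\Oh(m^2\ell\min\{\ell,g^2\})$.
\end{thm}
\begin{proof}
We run \textsc{Refine} and recognise bad pairs by Lemma~\ref{lem:dtmc}.

There are at most $m$ graphs $B(s_1,u)$, each of size $O(m)$. We apply
Theorem~\ref{thm:ssr} to their reversals, and so maintain the vertices that
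reach $\tau$ in total time $\Oh(m^2)$. For each triple $(s_1,u,s_2)$ with
$u\in\post(s_1)$, the state $u$ joins $M_1$ at most once, and $s_2$ loses its
last path to $\tau$ at most once. The sets $M_2$ also only grow. Maintaining
all $M_1$ and $M_2$, and detecting bad pairs of the first case, therefore
costs a further $O(mn)$.

When a pair enters the second case, it stays there. At that moment we start
the monitor of Lemma~\ref{lem:one} on its current network, with
$\Lambda=[0,2^\ell]$. This network has $O(g)$ vertices and size
$O((|\mu|+1)(|\nu|+1))$. After clearing denominators, its balances are affine
in $\gamma$ with coefficients of $O(\ell)$ bits. The sizes sum to $O(m^2)$,
which gives the bound.
\end{proof}

\subsection{An Algorithm for CTMCs}

\begin{thm}\label{thm:ctmc}
The weak simulation preorder of a CTMC can be computed deterministically in
time $\Oh(m^2\ell\min\{\ell,g^2\})$.
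\end{thm}
\begin{proof}
Let $M_1\ne\emptyset$. Then $r_{s_1}>0$, and every solution has $K_1>0$. So
(W3) is equivalent to $K_2>0$ and $K_1/K_2\le r_{s_2}/r_{s_1}$. By
Lemma~\ref{lem:gamma}, $s_1\precapprox_Rs_2$ holds iff
$\mathcal N_\gamma(s_1,s_2)$ is feasible for some $\gamma$ in
$\Lambda=[0,r_{s_2}/r_{s_1}]$. We start the monitor of Lemma~\ref{lem:one} as
soon as $M_1$ is nonempty, and sum the costs as in Theorem~\ref{thm:dtmc}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For chains of bounded fanout, the table of the preorder already has
$\Theta(m^2)$ entries. In this section we consider larger fanout, and then the
dependence on $\ell$.

\subsection{The Exponent of $m$}

\begin{thm}\label{thm:clique}
Let $1\le d\le n$. Suppose that $\precsim$ or $\precapprox$ can be computed in
time $T$ on DTMCs with $O(n)$ states, fanout $O(d)$, precision $O(\log n)$ and
five labels. Then a $4$-clique in an $n$-vertex graph can be detected in time
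$O((n/d)^2(T+n^2))$.
\end{thm}
\begin{proof}
Split the vertices into $O(n/d)$ groups of size at most $d$. For any two
groups $X,Y$, possibly equal but taken as disjoint copies, we build one DTMC.
It finds the cliques $\{a,b,x,y\}$ with $x\in X$ and $y\in Y$.

Let $P$ consist of a state $p_*$ and states $p_{x,i}$ for $x\in X\cup Y$ and
$i\in\{0,1\}$. Let $Q$ consist of $q_*$ and $q_{x,i}$ in the same way. Let
$C\subseteq P\times Q$ consist of the pairs
\begin{itemize}
\item $(p_{x,i},q_{x,j})$ for all $x\in X\cup Y$ and all $i,j$;
\item $(p_*,q_{x,1})$ for $x\in X$, and $(p_{y,1},q_*)$ for $y\in Y$;
\item $(p_{x,1},q_{y,1})$ for adjacent $x\in X$ and $y\in Y$.
\end{itemize}

We first realise $C$ as a part of $\precsim$. Number the states of $P$ by
$1,\dots,t$. Add a path $c_{2t}\to\dots\to c_1\to c_0$ with probabilities one,
ending in an absorbing state $c_0$, and add an absorbing state $o$. The state
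$c_0$ has its own label, the other $c_i$ are labelled by the parity of $i$,
and $o$ has the even label. For $i,j\ge1$ we then have $o\precsim c_{2i}$ and
$c_{2i}\not\precsim o$, and $c_{2i}\precsim c_{2j}$ iff $i=j$. Give $P\cup Q$
a fourth label. State $i\in P$ moves to $c_{2i}$ with probability $1/t$. State
$q\in Q$ moves with probability $1/t$ to each $c_{2i}$ with $(i,q)\in C$. All
remaining probability goes to $o$. Then $i\precsim q$ iff $(i,q)\in C$.

For each vertex $a$ add states $s_a$ and $s'_a$ with a fifth label. Let
$[ax]$ be $1$ if $a$ and $x$ are adjacent, and $0$ otherwise. The state $s_a$
moves uniformly to $p_*$ and the states $p_{x,[ax]}$ for $x\in X\cup Y$. The
state $s'_a$ moves uniformly to $q_*$ and the states $q_{x,[ax]}$. By
integrality of flows, $s_a\precsim s'_b$ iff $C$ contains a perfect matching
between the two sets of successors.

In such a matching, $p_*$ is matched to some $q_{x,1}$ with $x\in X$. Then
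$p_{x,[ax]}$ must equal $p_{x,1}$ and be matched to some $q_{y,1}$ with
$y\in Y$ adjacent to $x$. Then $p_{y,[ay]}$ must equal $p_{y,1}$ and be
matched to $q_*$. So $x$ and $y$ are adjacent common neighbours of $a$ and
$b$. Conversely, such $x$ and $y$ give these three pairs, and pairs of the
first kind complete them to a perfect matching. It therefore suffices to look
for adjacent $a,b$ with $s_a\precsim s'_b$.

Finally, no transition joins states with equal labels. Hence
$M_i=\post(s_i)$, and $z$ is isolated in $\mathcal N_\gamma$, which forces
$\gamma=1$ when neither state is absorbing. By Lemma~\ref{lem:dtmc}, weak and
strong simulation coincide on this DTMC.
\end{proof}

The combinatorial $4$-clique hypothesis states that no combinatorial algorithm
(informally, one that avoids fast matrix multiplication and related algebraic
methods) detects $4$-cliques in time $O(n^{4-\varepsilon})$ for any
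$\varepsilon>0$; see~\cite{ABV15,BG26}. The chains above have $m=O(nd)$. Under
this hypothesis, Theorem~\ref{thm:clique} excludes combinatorial time
$O(m^{2-\varepsilon})$ at every fanout $d=n^\beta$ with $0<\beta\le1$. In
particular it excludes $O(mn)$. An $O(mn)$ algorithm of any kind would detect
$4$-cliques in cubic time.

\subsection{The Dependence on the Precision}

\begin{thm}\label{thm:omv}
Let $\ell\le n$. Suppose that a deterministic monitor handles networks with
$O(n)$ vertices, $O(n^2)$ edges and $\ell$-bit balances in total time $T$.
Then every Boolean $n\times n$ matrix has a data structure that decides, in
worst-case time $O(T/\ell+\ell n)$, whether a given set of rows and a given
set of columns meet in a $1$. No bound on the preprocessing time is claimed.
\end{thm}
\begin{proof}
Take a vertex of balance zero for each row and each column, with an edge from
a row to a column for each entry $1$. For $j=1,\dots,\ell$ add a source $s_j$
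of balance $2^{\ell-j}$ with edges to all rows, and a sink $t_j$ of balance
$-2^{\ell-j}$ with edges from all columns.

We proceed in stages. At the start of stage $j$, each pair $s_i,t_i$ with
$i<j$ lies on an isolated path through one row and one column. The other rows
and columns are \emph{free}. A query is posed by deleting the edges from $s_j$
to the unselected rows, and from the unselected columns to $t_j$. Call it
\emph{positive} if a selected free row and a selected free column meet in
a $1$. In that case the network stays feasible, since all remaining pairs can
use this entry. Otherwise the set reachable from $s_j$ contains none of
$t_1,\dots,t_j$. It is then violated, because
$2^{\ell-j}>\sum_{i>j}2^{\ell-i}$.

If some positive query costs the monitor more than $T/\ell$ steps, we pose it.
We then delete edges so as to isolate a path from $s_j$ to $t_j$ through a
witnessing entry, and begin the next stage. This happens fewer than $\ell$
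times. So we reach a stage in which either the free submatrix is zero, or
every positive query costs at most $T/\ell$ steps. In the latter case we store
the memory of the monitor.

To answer a query on the free submatrix, we run the monitor for at most
$T/\ell$ steps and then undo its changes. The query is positive iff the
monitor confirms all the deletions within this time. The fewer than $\ell$
rows and columns that are not free are scanned in time $O(\ell n)$.
\end{proof}

For $\ell=n^\beta$ with $0<\beta<1$, Theorem~\ref{thm:monitor} gives
$T=\Oh(n^2\ell)$. Any polynomial improvement would give truly subquadratic
query time. It would thus refute the online vector-matrix-vector
conjecture~\cite{HKNS15} in the stronger form that allows unbounded
preprocessing. To our knowledge, such query times are known only in the cell
probe model~\cite{LW17}. This reduction concerns monitors, and is not a lower
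bound for simulation itself.

\section{Conclusion and Future Work}\label{sec:concl}

Strong and weak simulation can both be computed in time almost quadratic in
$m\ell$, and strong simulation in time almost linear in $\ell$. The exponent
of $m$ is optimal for tabulating the preorder of a sparse chain, and it is
conditionally optimal for combinatorial algorithms at every density.

Several questions remain open. Our algorithms are not strongly polynomial, so
they do not improve on~\cite{ZHEJ08} if operations on arbitrary reals have
unit cost. We do not know whether weak simulation can be computed in time
$\Oh(m^2\ell)$, or whether algebraic methods can beat $m^2$ on dense models.
Finally, our algorithms for strong and weak simulation use $\Oh(m^2\ell)$ bits
of memory. For strong simulation this is comparable to~\cite{ZHEJ08}, but the
algorithm for weak simulation given there stores only $O(n^2)$ numbers.

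\end{document}
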